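\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\brk#1{\left\langle#1\right\rangle}
\def\cM{{\cal M}}
\def\cT{{\cal T}}
\def\cS{{\cal S}}
\allowdisplaybreaks
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The exact orbit-averaged response of TianQin\\[4pt] and the frequency limit of face-on pointing}

\vspace{1cm}
{\bf Abstract}
\end{center}

We calculate the orbit-averaged response of TianQin to a circular binary for every frequency, source direction and inclination, and for every time-delay interferometry (TDI) combination. We then determine when the constellation should face the source. With the polarization angle averaged over, facing the source is optimal for a Michelson interferometer if and only if the frequency is at most $f_c\approx0.705$ Hz. When all three channels are used, the transition lies between $0.753$ and $0.758$ Hz, whatever the ratio of test-mass noise to readout noise.

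\section{Introduction}

TianQin is a triangle of satellites rotating in a fixed plane that faces a reference source \cite{TQ}. For a circular binary of inclination $\delta$, Mei, Shao and Wang \cite{Mei} obtained the averaged transfer function $R_0\approx3-2.6\sin^2\delta$ numerically. Their result requires a source on the normal of the plane and $u=2\pi f\tau\ll1$, where $\tau\approx0.5778$ s is the light travel time along an arm.

The instantaneous response is known at all frequencies \cite{Cornish,Hu}. So are its all-sky average (see, e.g. \cite{Lu,Zhang,Wang21}) and, order by order, its spherical multipoles \cite{Zhou}. A given source, however, stays at a fixed angle $\theta$ from the normal, and its signal-to-noise ratio (SNR) is set by the average over the orbit alone. That average was studied for long wavelengths in \cite{Giampieri}. The closest work to ours is \cite{Wang25}, which obtains it at low frequency for the geometric TDI combinations, finds the Michelson maximum on the normal, and plots the angular pattern at selected higher frequencies. A shift of the most sensitive direction at high frequency was seen in the maps of \cite{Liang}. Analytic direction-dependent SNR formulae for TianQin are given at low frequency in \cite{Chen}, where the high-frequency case is left open.

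Here we obtain the orbit average exactly in both $u$ and $\theta$. The result is (\ref{general}) for any TDI combination, with equal or unequal arms, and (\ref{result}) for the standard channels of TianQin. We then prove that the normal is the best direction on the whole sky for the Michelson channel exactly when $u\le u_c$, where $u_c\approx2.561$ is the first positive root of
\begin{equation}5(1-\cos u)^2=12\,u\sin u\,.\label{uc}\end{equation}
We also give a necessary and sufficient condition for the optimal three-channel SNR, valid throughout the TianQin band. To our knowledge neither the formulae nor the thresholds have appeared before.

We use the usual model of a rigid constellation that rotates uniformly and whose motion during the light travel time is neglected. The speed of light is set to one.

\section{The binary source and the laser links}

Let the wave travel along $\hat{\bf z}$ with angular frequency $\omega=2\pi f$. Replacing $\theta$ by $\pi-\theta$ only exchanges the two helicities, so we take $0\le\theta\le\pi/2$ and write
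\[s=\sin\theta\,,\quad c=\cos\theta\,,\quad x=s^2\,,\quad \xi=\tan(\theta/2)\,,\quad \rho=1-\cos u\,.\]
A unit vector at azimuth $\phi$ in the detector plane is ${\bf n}=(c\cos\phi,\sin\phi,s\cos\phi)$. Put $\mu=s\cos\phi$ and $\zeta=c\cos\phi+i\sin\phi$, so that $|\zeta|^2=1-\mu^2$. The waveform of \cite{Mei} produces the strain $h_0\,a({\bf n})e^{i\omega(t-z)}+c.c.$ along ${\bf n}$, where
\begin{equation}a({\bf n})=a_R\zeta^2+a_L\bar\zeta^2\,,\qquad a_{R,L}=-\tfrac14(1\mp\cos\delta)^2e^{2i(\beta\mp\gamma)}\,.\end{equation}
Here $\beta$ is a phase and $\gamma$ is the polarization angle. As in \cite{Mei}, we average over $\gamma$. This removes the interference between $a_R$ and $a_L$, so the two helicities can be treated separately. Their total weight is
\begin{equation}I(\delta)=|a_R|^2+|a_L|^2=\tfrac18(1+6\cos^2\delta+\cos^4\delta)\,.\end{equation}

Let $E_a=e^{-i\omega\hat{\bf z}\cdot{\bf r}_a}$ be the phase of the wave at satellite $a$. Up to a common factor, the change in the optical path from $a$ to $b$ is
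\begin{equation}y_{ab}=a({\bf n}_{ab})E_a\int_0^ue^{i(v-u)-i\mu_{ab}v}dv
=a({\bf n}_{ab})\,\frac{E_b-e^{-iu}E_a}{i(1-\mu_{ab})}\,.\label{link}\end{equation}
For a real weight $W$ with $W''=-W$, define
\begin{equation}K_W(\mu)=\int_0^uW(v)e^{-i\mu v}dv=\frac{G_W(\mu)}{1-\mu^2}\,,\quad
G_W=-\Big[(W'+i\mu W)e^{-i\mu v}\Big]_0^u\,.\label{K}\end{equation}
The round trip $e^{-iu}y_{ab}+y_{ba}$ equals $2e^{-iu}a({\bf n}_{ab})E_aK_M(\mu_{ab})$, with the weight $W_M=\cos(u-v)$. The Michelson signal at satellite 1 is therefore
\begin{equation}M_1=E_1\big[a({\bf n}_{12})K_M(\mu_{12})-a({\bf n}_{13})K_M(\mu_{13})\big]\,,\end{equation}
and $M_2,M_3$ follow cyclically. The quantity $|M_1|^2/u^2$ has the normalization of $R_0$ in \cite{Mei}. The sum of the three signals is
\begin{equation}\sum_aM_a=\sum_{\rm cyc}a({\bf n}_{12})E_1K_T(\mu_{12})\,,\qquad W_T=2\sin\tfrac u2\,\sin\big(v-\tfrac u2\big)\,,\end{equation}
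since $W_T=\cos(u-v)-\cos v$.

\section{The orbit average for any combination}

Angle brackets denote the average over one rotation. Let $\epsilon_0=1$ and $\epsilon_n=2$ for $n\ge1$. We take $c>0$; the case $c=0$ follows by continuity.

The denominator in (\ref{link}) gives a Poisson kernel,
\[P(\phi)=\frac c{1-s\cos\phi}=\sum_{m\in\mathbb Z}\xi^{|m|}e^{im\phi}\,.\]
Multiplying two such series and summing the geometric tails, we find
\begin{align}
P(\psi-\chi)P(\psi+\chi)&=\sum_{n\ge0}\epsilon_n\xi^n\kappa_n(\chi)\cos n\psi\,,\label{PP}\\
\kappa_n(\chi)&=\frac{\sin(n+1)\chi}{\sin\chi}+2\sum_{l\ge1}\xi^{2l}\cos(n+2l)\chi\nonumber\\
&=\frac{c\,(\cos n\chi+c\cot\chi\sin n\chi)}{1-x\cos^2\chi}\,,\nonumber
\end{align}
with the limit understood when $\sin\chi=0$. The propagation phases are then averaged with Bessel's integral,
\begin{equation}\brk{\cos n\psi\;e^{-iy\cos(\psi+\eta)}}=(-i)^nJ_n(y)\cos n\eta\,.\label{bessel}\end{equation}

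For two links at azimuths $\psi-\chi$ and $\psi+\chi$, the second marked by a prime, one has $\zeta\bar\zeta'=\cos2\chi-\mu\mu'-ic\sin2\chi$. Hence
\begin{equation}(\zeta\bar\zeta')^2=(1-\mu^2)(1-\mu'^2)-2c^2\sin^22\chi-2ic\sin2\chi\,(\cos2\chi-\mu\mu')\,.\label{zz}\end{equation}
The real part is the familiar kernel of all-sky calculations \cite{Larson,Zhou}. With $Q=\zeta^2/(1-\mu)$, (\ref{zz}) becomes
\begin{align*}Q\bar Q'={}&(1+\mu)(1+\mu')-2PP'\sin^22\chi\\
&-2i\sin2\chi\Big[P+P'-c-\frac2cPP'\sin^2\chi\Big]\,.\end{align*}
By (\ref{PP}) this equals $\sum_n\epsilon_nQ_n(\chi)\cos n\psi$, where
\begin{align}
Q_n(\chi)={}&\delta_{n0}\Big(1+\frac x2\cos2\chi+2ic\sin2\chi\Big)+\delta_{n1}\,s\cos\chi+\delta_{n2}\,\frac x4\nonumber\\
&-2\xi^n\sin2\chi\Big[\kappa_n\sin2\chi+2i\cos n\chi-\frac{2i}c\kappa_n\sin^2\chi\Big]\,.
\end{align}

Equation (\ref{link}) holds for each arm with its own value of $u$. So for $a({\bf n})=\zeta^2$, any TDI signal of a rigid planar constellation is a finite sum
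\[Y=\sum_j\nu_j\,Q(\phi+\alpha_j)\,e^{-i\omega\hat{\bf z}\cdot{\bf r}_j}\,.\]
Here $\phi$ is the orbital phase, $\phi+\alpha_j$ is the azimuth of a link, ${\bf r}_j$ is one of its ends, and the constants $\nu_j$ contain the delays. Let ${\bf r}_j-{\bf r}_k$ have length $r_{jk}$ and azimuth $\phi+\eta_{jk}$. Then (\ref{bessel}) gives
\begin{align}\brk{|Y|^2}=\sum_{j,k}\nu_j\bar\nu_k\sum_{n\ge0}&\epsilon_n(-i)^n\,Q_n\Big(\frac{\alpha_k-\alpha_j}2\Big)J_n(\omega r_{jk}s)\nonumber\\
&\times\cos n\Big(\eta_{jk}-\frac{\alpha_j+\alpha_k}2\Big)\,.\label{general}\end{align}
For the other helicity, $Q_n$ is replaced by $\bar Q_n$. The response to the binary is the sum of the two results with weights $|a_R|^2$ and $|a_L|^2$.

\section{The transfer functions of TianQin}

For the equilateral triangle and $a({\bf n})=\zeta^2$, define
\[\cM=\brk{|M_1|^2}\,,\qquad\cT=\tfrac19\brk{|M_1+M_2+M_3|^2}\,.\]
The reflection $\phi\to-\phi$ exchanges the helicities and reverses the signs of $M_1$ and $\sum_aM_a$. Both helicities thus give the same $\cM$ and $\cT$, and only the real part of (\ref{zz}) contributes. For two different arms it is $(1-\mu^2)(1-\mu'^2)-\frac32c^2$. Therefore
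\begin{align*}
\cM&=\brk{|G_M(\mu_{12})-G_M(\mu_{13})|^2}+3c^2\Lambda_M\,,\\
\cT&=\tfrac19\Big\langle\Big|\sum_{\rm cyc}E_1G_T(\mu_{12})\Big|^2\Big\rangle+c^2\Lambda_T\,,
\end{align*}
where, with $q=v^2+v'^2-vv'$,
\begin{equation}\Lambda_W=\brk{K_W(\mu_{12})\overline{K_W(\mu_{13})}}=\int_0^u\!\!\int_0^uW(v)W(v')J_0(s\sqrt q)\,dv\,dv'\,.\label{Lambda}\end{equation}
In each of the six cross terms of $\cT$ we have measured both arms from their common vertex and used $W_T(u-v)=-W_T(v)$.

The first terms are elementary. From (\ref{K}),
\[G_M=\sin u+i\mu\cos u-i\mu e^{-i\mu u}\,,\qquad\sum_{\rm cyc}E_1G_T(\mu_{12})=i\rho\sum_{\rm cyc}\mu_{12}E_3\,.\]
We also have $\mu_{13}-\mu_{12}=\mu_{23}$ and $\mu_{12}\mu_{13}=\frac34x-\mu_{23}^2$. Writing $J_n$ for $J_n(us)$, the averages needed are $\brk{\mu^2}=x/2$ and
\[\brk{\mu_{12}^2e^{-i\mu_{12}u}}=2\brk{\mu_{12}\mu_{13}e^{-i\mu_{12}u}}=\tfrac x2(J_0-J_2)\,.\]
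They give
\begin{equation}\cM=x\,g+3c^2\Lambda_M\,,\qquad\cT=\tfrac16x\rho^2Z+c^2\Lambda_T\,,\label{split}\end{equation}
where
\begin{equation}Z=1-J_0-2J_2\,,\qquad g=\tfrac12\rho^2+\tfrac12Z+(1-J_0+J_2)\cos u\,.\label{g}\end{equation}

Both weights are multiples of $W=\sin(v+\vartheta)$. For this $W$, put $H(\vartheta)=c^2\Lambda_W$ and $U=P\,(1-e^{iu(1-\mu)})$. Then $2cK_W=e^{i\vartheta}U(\phi)+e^{-i\vartheta}\overline{U(\phi+\pi)}$, and so
\[H(\vartheta)=\tfrac12{\rm Re}\brk{U(\psi-\tfrac\pi6)\overline{U(\psi+\tfrac\pi6)}+e^{2i\vartheta}U(\psi-\tfrac\pi3)U(\psi+\tfrac\pi3)}\,.\]
Applying (\ref{PP}) and (\ref{bessel}), we get
\begin{align}
H(\vartheta)={}&\tfrac12(A_0+B_0\cos2\vartheta)+\sum_{n\ge0}\epsilon_n\xi^nJ_n(us)H_n\,,\label{H}\\
H_n={}&A_n\Big[\tfrac12\cos^2\tfrac{n\pi}2-\cos\tfrac{n\pi}6\cos\big(u-\tfrac{n\pi}2\big)\Big]\nonumber\\
&+B_n\Big[\tfrac12\cos\big(2\vartheta+2u-\tfrac{n\pi}2\big)-\cos\tfrac{n\pi}3\cos\big(2\vartheta+u-\tfrac{n\pi}2\big)\Big]\,,\nonumber\\
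A_n={}&\frac{4c\,(\cos\frac{n\pi}6+\sqrt3\,c\sin\frac{n\pi}6)}{1+3c^2}\,,\qquad
B_n=\frac{4c\,(\cos\frac{n\pi}3+\frac c{\sqrt3}\sin\frac{n\pi}3)}{3+c^2}\,.\nonumber
\end{align}
The coefficients have period 12 in $n$. Since $|A_n|\le2$ and $|B_n|\le2/\sqrt3$, we have $|H_n|<4.75$, so the $n$'th term is at most $9.5\,(\xi us/2)^n/n!$ in modulus.

The Michelson transfer function at any frequency and direction is thus $R=I(\delta)\cM/u^2$, with
\begin{equation}\boxed{\;\cM=x\,g+3H\big(\tfrac\pi2-u\big)\,,\qquad\cT=\tfrac16x\rho^2Z+2\rho\,H\big(-\tfrac u2\big)\,.\;}\label{result}\end{equation}

On the normal, $\cT=0$ and
\[R=\Big(3-3\sin^2\delta+\frac38\sin^4\delta\Big)\frac{\sin^2u}{u^2}\,.\]
The first factor is the function approximated by $3-2.6\sin^2\delta$ in \cite{Mei}. As a check away from the normal, expanding (\ref{split}) in $u$ and averaging $\cM/2$ over the sky gives $\frac35u^2-\frac{169}{840}u^4+\cdots$, in agreement with (44) of \cite{Zhou}.

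\section{The best pointing}

We first include the noise. Let each link have readout noise of spectrum $S_x$, and each of the six test masses displacement noise of spectrum $S_a$, all independent. A round trip contains two readout noises, the near test mass with coefficient $1+e^{-2iu}$, and the far one with coefficient $2e^{-iu}$. Up to a common factor, the noise covariance of the $M_a$ therefore has diagonal entries $4S_x+8(1+\cos^2u)S_a$ and off-diagonal entries $-2(S_x+4S_a)\cos u$. Its eigenvectors are the $A,E,T$ combinations \cite{Prince}, with eigenvalues
\[N_T=4\rho\,(S_x+2\rho S_a)\,,\qquad N_A=N_E=N_T+6(S_x+4S_a)\cos u\,.\]
For $0<u<2\pi$ every equal-arm TDI channel is a linear combination of the $M_a$ (Theorem 1 of \cite{Zhou}). The optimal squared SNR, averaged over $\gamma$ and the orbit, is then proportional to $I(\delta)\,\cS/N_A$, where
\begin{equation}\cS=\cM+\lambda\cT\,,\qquad\lambda=\frac{N_A}{N_T}-1=\frac{3\cos u}{2\rho}\,\frac{S_x+4S_a}{S_x+2\rho S_a}\,.\label{S}\end{equation}
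Note that $\lambda$ lies between $3\cos u/(2\rho)$ and $3\cos u/\rho^2$. In particular $-\frac34\le\lambda\le0$ when $\cos u\le0$. A single Michelson channel corresponds to setting $\lambda=0$.

To compare a direction with the normal, define $\Phi(x)=(\cS-3\sin^2u)/x$. By (\ref{split}),
\begin{equation}\Phi=g-3\sin^2u+3(1-x)\frac{\Lambda_M-\sin^2u}x+\lambda\Big[\frac{\rho^2Z}6+(1-x)\frac{\Lambda_T}x\Big]\,.\label{Phi}\end{equation}
Put $p=\frac u2\cot\frac u2$, which decreases on $(0,2\pi)$, and $\sigma=\rho^2(1-p)^2$. Expanding (\ref{Lambda}) gives $\Lambda_T=\sigma x+O(x^2)$ and $\Lambda_M=\sin^2u+\Lambda_1x+O(x^2)$, with $\Lambda_1=\frac14\rho^2-(u-\sin u)\sin u$. Hence
\begin{equation}D\equiv\Phi(0)=\frac54\rho^2-3u\sin u+\lambda\sigma=\rho^2\Big[\frac54-\frac{6p}\rho+\lambda(1-p)^2\Big]\,.\label{D}\end{equation}
If $D>0$, a small tilt increases the SNR. The next result shows that this local test also settles the comparison with every other direction.

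\medskip
\noindent{\bf Theorem.} {\it
(a) For any $u>0$, the Michelson response $\cM$ has its maximum over $0\le\theta\le\pi/2$ at $\theta=0$ if and only if $u\le u_c$, with $u_c$ given by (\ref{uc}).

(b) For $0<u<2\pi$ and any noise ratio, the three-channel response $\cS$ has its maximum at $\theta=0$ if and only if $D\le0$. This condition holds for $u\le2.736$ and fails for $2.75\le u<2\pi$.

In both cases, whenever $\theta=0$ attains the maximum, no other angle in this range does.}

\section{Proof of the theorem}

The main task is to show that $\Phi<0$ on $0<x\le1$ whenever $u\le2.75$ and $D\le0$. All decimals below come from elementary functions and tabulated Bessel functions \cite{AS} at the stated points.

\paragraph{Estimates for $u\le2.75$.}
In this range $u^2/4<1.9$, and $q\le\max(v,v')^2\le u^2$. The power series of $Z$ is
\[Z=\sum_{k\ge2}(-1)^k\frac{k-1}{k!\,(k+1)!}\Big(\frac{u^2x}4\Big)^k\,.\]
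This series and the one for $\partial_x(Z/x^2)$ alternate with decreasing terms. So, with $Z_1=Z|_{x=1}$,
\begin{equation}0\le x^2Z_1\le Z\le u^4/192\,.\label{Zb}\end{equation}

Next we integrate $\Lambda_T$ by parts in both variables. The function
\[-\int_0^vW_T=4\sin\tfrac u2\,\sin\tfrac v2\,\sin\tfrac{u-v}2\]
is nonnegative, vanishes at both ends, and has integral $2\sqrt\sigma$. Thus
\[\Lambda_T=4\sigma\,{\rm E}\big[\partial_v\partial_{v'}J_0(s\sqrt q)\big]\,,\]
where E is the mean over independent $v,v'$ with density proportional to this function. The ratio of the density to $v(u-v)$ decreases away from $v=u/2$, so the variance is at most $u^2/20$. This gives ${\rm E}(v-v')^2\le u^2/10$ and ${\rm E}\,q^2\le u^2\,{\rm E}\,q\le\frac7{20}u^4$.

With $w=xq/4$ and $j(w)=J_0(2\sqrt w)$,
\[\partial_v\partial_{v'}J_0(s\sqrt q)=\frac x4\Big[wj''-j'-\frac{3x}4(v-v')^2j''\Big]\,.\]
The alternating series give $j''\le\frac12$ and $wj''-j'\ge1-w^2/12$. The left side is also at most $\brk{|\mu_{12}\mu_{13}|}\le x/2$. Therefore
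\begin{equation}\sigma\Big(1-\frac{3u^2}{80}x-\frac{7u^4}{3840}x^2\Big)\le\frac{\Lambda_T}x\le2\sigma\,.\label{Tb}\end{equation}

\paragraph{The range $0<u\le\pi/2$.}
Here $W_M\ge0$, so $\Lambda_M\le\sin^2u$. Also $0\le\lambda\le3/\rho^2$ and $1-J_0+J_2\le\frac38u^2$. Equations (\ref{Phi}), (\ref{Zb}) and (\ref{Tb}) give
\[\Phi\le\tfrac12\rho^2+\big(\tfrac38u^2+\tfrac1{192}u^4\big)+6(1-p)^2-3\sin^2u\,.\]
We have $\rho\le\sin u$ and $u\le\frac\pi2\sin u$. Since $1-p$ is convex and vanishes at $u=0$, we also have $1-p\le(1-\frac\pi4)\frac{2u}\pi\le(1-\frac\pi4)\sin u$. Hence
\[\Phi\le(0.5+0.97+0.28-3)\sin^2u<0\qquad(0\le x\le1)\,.\]

\paragraph{Further estimates for $\pi/2\le u\le2.75$.}
Let $C=-\cos u\ge0$. For $k\ge2$ the coefficient of $x^k$ in $g$ is $(-1)^kg_k$, where
\[g_k=\frac{k-1+(4k+2)C}{2\,k!\,(k+1)!}\Big(\frac{u^2}4\Big)^k\,,\qquad 0<g_{k+1}<\frac{g_k}3\,.\]
Using $x-x^k=x(1-x)(1+\cdots+x^{k-2})$, we again meet an alternating series with decreasing terms, and find
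\begin{equation}g(x)\le(1-x)g(0)+xg(1)-x(1-x)\big[g_2-g_3-g_3x\big]\,.\label{gb}\end{equation}
The square bracket is positive.

Let $\rho_n=\frac1{n!}\int_0^uv^nW_M\,dv$. Then $\rho_0=\sin u$, $\rho_1=\rho$, $\rho_{n+2}=\frac{u^{n+1}}{(n+1)!}-\rho_n$ and $d\rho_{n+1}/du=\rho_n$. The coefficient of $x^2$ in $\Lambda_M$ and its derivative are
\begin{equation}\Lambda_2=\tfrac34\rho_0\rho_4-\tfrac38\rho_1\rho_3+\tfrac3{16}\rho_2^2\,,\qquad\frac{d\Lambda_2}{du}=\tfrac38(\rho_3\sin u-2C\rho_4)\,.\label{L2}\end{equation}
The remainder $j(w)-1+w-w^2/4$ lies in $[-w^3/36,0]$. It contributes positively to (\ref{Lambda}) only where $W_M(v)W_M(v')<0$. There the smaller variable lies in $[0,u-\pi/2]$, over which $|W_M|$ has integral $1-\sin u$. Using $q\le\max(v,v')^2$ and $|W_M|\le1$ for the larger variable, we get
\begin{equation}\Lambda_M\le\sin^2u+\Lambda_1x+\Lambda_2x^2+\ell x^3\,,\qquad\ell=\frac{(1-\sin u)\,u^7}{8064}\,.\label{Mb}\end{equation}

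Finally, put
\begin{equation}\Delta=g(1)-3\sin^2u=\tfrac72C^2-2+(C-\tfrac12)J_0(u)-(1+C)J_2(u)\,.\label{Delta}\end{equation}
On $[2.2,2.75]$ we have $C>\frac12$, $J_0$ decreases, $J_2$ increases, and the right side increases with $C$. On any subinterval, $\Delta$ is therefore bounded above by taking $C$ at the right end and $J_0,J_2$ at the left end. The values we need are
\begin{center}\small
\begin{tabular}{c|cccccccc}
$u$&$C$&$J_0(u)$&$J_2(u)$&$g_2$&$g_3$&$3\Lambda_2$&$3\ell$&$\sigma$\\\hline
2.2&0.5885&$0.1104$&0.3951&&&&&\\
2.5&0.8011&$-0.0484$&0.4461&0.9167&0.1751&0.2975&0.0912&\\
2.6&0.8569&$-0.0968$&0.4590&1.1387&0.2346&0.2423&0.1448&1.4083\\
2.7&0.9041&$-0.1424$&0.4696&1.3896&0.3081&0.1452&0.2228&1.7612\\
2.75&0.9243&&&&0.3506&&0.2736&1.9587
\end{tabular}
\end{center}

\paragraph{The range $\pi/2\le u\le2.5$.}
Since $\lambda\cT\le0$, it is enough to treat $\lambda=0$. Then $D=\rho(\frac54\rho-6p)\le-0.24$, because $\rho\ge1$ and the second factor increases to $-0.2406$.

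For $u\le2.2$, (\ref{g}) gives $\Delta\le\frac12\rho^2+u^4/384-3\sin^2u<-0.6$. On $[2.2,2.5]$, (\ref{Delta}) gives $\Delta<-0.4$. From (\ref{L2}),
\[\Lambda_2\le\Lambda_2(\tfrac\pi2)+\tfrac38\rho_4(2.5)<0.030+0.264\,,\]
so $3(\Lambda_2+\ell)<1$. Inserting (\ref{gb}) and (\ref{Mb}) into (\ref{Phi}),
\[\Phi\le-0.24(1-x)-0.4x+x(1-x)<0\qquad(0\le x\le1)\,.\]

\paragraph{The range $2.5\le u\le2.75$.}
We insert (\ref{Zb}), (\ref{Tb}), (\ref{gb}) and (\ref{Mb}) into (\ref{Phi}) and use $-\frac34\le\lambda\le0$. The result is
\begin{equation}\Phi\le(1-x)D+x\Psi\,,\qquad\Psi=\Delta-d\,x+(1-x)(\Gamma_0+\Gamma_1x)\,,\label{key}\end{equation}
where
\[d=\frac{|\lambda|\rho^2Z_1}6\,,\quad\Gamma_0=3\Lambda_2-(g_2-g_3)+\frac{9u^2\sigma}{320}\,,\quad\Gamma_1=g_3+3\ell+\frac{7u^4\sigma}{5120}\,.\]
The functions $\sigma$, $\ell$ and $g_3$ increase with $u$. So does $g_2-g_3$, which increases separately in $u$ and $C$, and so does $Z_1$, whose derivative is $J_3(u)$. The function $\Lambda_2$ decreases by (\ref{L2}), because
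\[\rho_3\sin u\le\rho_3(2.75)\sin2.5<1.12<2C(2.5)\rho_4(2.5)\le2C\rho_4\,.\]
For three channels, (\ref{S}) gives $d\ge C\rho Z_1/4$. The endpoint values then yield
\begin{center}\small
\begin{tabular}{c|cccc|c}
$u$&$\Delta\le$&$d\ge$&$\Gamma_0\le$&$\Gamma_1\le$&$\Psi\le$\\\hline
$[2.5,2.6]$&$-0.27$&0&$-0.17$&0.47&$-0.44+0.64x-0.47x^2$\\
$[2.6,2.7]$&$-0.05$&0.07&$-0.30$&0.66&$-0.35+0.89x-0.66x^2$\\
$[2.7,2.75]$&$0.027$&0.087&$-0.51$&0.78&$-0.483+1.203x-0.78x^2$
\end{tabular}
\end{center}
Each quadratic has a negative discriminant, so $\Psi<0$. The first row also holds for $\lambda=0$. No other row is needed in that case, since $D>0$ for $2.6\le u\le2.75$, as shown next. By (\ref{key}), $D\le0$ implies $\Phi<0$ for $0<x\le1$.

\paragraph{The sign of $D$.}
For $\lambda=0$, the function $D/\rho^2=\frac54-6p/\rho$ increases on $(0,\pi]$ and is positive on $[\pi,2\pi)$. Its only zero in $(0,2\pi)$ is $u_c\approx2.561$.

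For three channels we have already shown that $D<0$ for $u\le2.5$. On $[2.5,2.75]$,
\[D/\rho\le\tfrac54\rho-6p-\tfrac32(\rho-1)(1-p)^2\,,\]
with equality when $S_a=0$. Here $0.27<p<0.42$, so the right side increases with $\rho$ and decreases with $p$. It therefore increases with $u$. Its value at $u=2.736$ is $-0.0011$, so $D<0$ up to that point.

On $[2.75,3\pi/2]$, the bound $\lambda\ge-\frac34$ gives
\[\frac D{\rho^2}\ge\frac12-p\Big(\frac6\rho-\frac32+\frac34p\Big)\,.\]
For $u\le\pi$ we have $0\le p\le0.2728$ and $6/\rho\le3.1181$, so the right side exceeds $0.002$. For $u\ge\pi$ we have $p\le0$ and the bracket is positive. Indeed $6/\rho\ge3$ and $|p|<1.21$ up to $4\pi/3$, while $6/\rho\ge4$ and $|p|<2.36$ from there to $3\pi/2$. On $[3\pi/2,2\pi)$ we have $\lambda\ge0$ and $p<0$, so again $D>0$. This proves (b), and (a) for $u<2\pi$.

\paragraph{The Michelson channel for $u\ge2\pi$.}
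If $\sin u<0$ then $D>0$. If $\sin u\ge0$, the normal can be a local maximum, and we show that the direction $s=5/u$ is better. For this direction $c>0.6$, $\xi<\frac12$ and $x\ge2.56\,\xi^2$. The values of $J_0(5),\dots,J_6(5)$ are
\[-0.1776,\quad-0.3276,\quad0.0466,\quad0.3648,\quad0.3912,\quad0.2611,\quad0.1310\,.\]
They give $g\approx1.042+0.224\cos u+\frac12\cos^2u>1$. At $\vartheta=\frac\pi2-u$ the first coefficients in (\ref{H}) are
\begin{gather*}
H_0=(A_0-B_0)(\tfrac12-\cos u)\,,\quad H_1=-\tfrac12(\sqrt3A_1+B_1)\sin u\,,\quad H_3=B_0\sin u\,,\\
H_2=\tfrac12(A_2+B_2)(1+\cos u)\,,\quad H_4=\tfrac12(A_4-B_4)(1+\cos u)\,.
\end{gather*}
The terms $n=2,3,4$ are nonnegative. Since $\frac{\sqrt3}2A_1\ge1$ and $B_1\ge0$, the term $n=1$ is at least $0.65\,\xi\sin u$. The constant and the term $n=0$ add up to
\[\frac{A_0+B_0}2\sin^2u+\frac{A_0-B_0}2\Big[\cos^2u+J_0(5)(1-2\cos u)\Big]\,.\]
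Here $A_0\ge1$, $B_0\ge c\ge1-2\xi^2$ and $\frac12(A_0-B_0)=xA_0/(3+c^2)\le0.385x$. The square bracket exceeds $-0.21$. The sum is therefore at least $(1-\xi^2)\sin^2u-0.081x$, and the term $n=1$ makes up for the loss $\xi^2\sin^2u$.

For the remaining terms we use $|J_n(5)|\le2.5^n/n!$ when $n\ge7$. Their total modulus is at most
\[9.5\,\xi^5\sum_{n\ge5}2^{5-n}|J_n(5)|<9.5\times0.37\,\xi^5<0.172\,x\,.\]
Thus $H\ge\sin^2u-0.253x$, and (\ref{result}) gives $\cM-3\sin^2u>0.24\,x>0$. This completes the proof.

\section{Consequences for TianQin}

The average over $\gamma$ is needed in the theorem. For $\delta=\pi/2$ and $\gamma=0$, the two helicities add coherently at $\theta=\pi/2$. The comparison with the normal is then between $2g(1)$ and $3\sin^2u$, which at $u_c$ are $0.98$ and $0.90$. We also make no claim about three channels for $u\ge2\pi$, that is, above $1.73$ Hz, which is outside the TianQin band.

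With the arm length $\sqrt3\times10^5$ km, one has $f\approx0.2755\,u$ Hz. The three-channel transition lies between $0.753$ and $0.758$ Hz for any noise ratio, and is at $0.754$ Hz when readout noise dominates. For a single Michelson channel and a binary of any inclination and unknown polarization angle, facing the source gives the largest mean squared SNR exactly when
\begin{equation}f\le f_c=\frac{u_c}{2\pi\tau}\approx0.705\ {\rm Hz}\,.\end{equation}

\end{document}
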